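\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Fixed Points in Hyperspaces]{Hereditarily Indecomposable Continua and Fixed Points in Hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonempty closed subsets of a continuum $X$ form a hyperspace $2^X$, and the connected ones form a smaller hyperspace $C(X)$. We address Nadler's problem of deciding when $2^X$ has the fixed point property. We prove that it does for every hereditarily indecomposable continuum, and that the same holds for the $n$-fold hyperspaces of such continua and for finite products of all these spaces. We also show that $2^X$ can fail to have the fixed point property when $X$ is tree-like. Finally, we construct a continuum for which $C(X)$ has the fixed point property and $2^X$ does not.
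\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A continuum is a nonempty compact connected metric space. With a continuum $X$ one associates the hyperspaces
$$2^X=\{A\subset X\ :\ A\ \text{is closed and nonempty}\},\qquad
C(X)=\{A\in 2^X\ :\ A\ \text{is connected}\},$$
equipped with the Hausdorff metric (cf. \cite{IN,Nadler}). If $X$ is locally connected, then both are absolute retracts \cite{Woj}. Hence they have the fixed point property: each continuous self-map fixes a point. Without local connectedness this may fail. Using Knill's work on cones \cite{Knill}, Rogers \cite{Rogers} and Nadler and Rogers \cite{NR} showed that neither hyperspace has the fixed point property when $X$ is a circle with a ray spiraling to it. The question of when $2^X$ has this property is due to Nadler; see \cite[Chapter VII]{Nadler} and \cite[Problem 110]{Pearl}.

Much more is known about $C(X)$ than about $2^X$. The space $C(X)$ has the fixed point property when $X$ is chainable \cite{Segal}. It also has it when $X$ is \emph{hereditarily indecomposable}, that is, when any two intersecting subcontinua of $X$ are nested. In that case $C(X)$ is contractible and uniquely arcwise connected \cite{Kelley}, and a theorem of Young \cite{Young} applies. This argument is not available for $2^X$, which contains Hilbert cubes. In the negative direction, Illanes \cite{IllanesC} answered a question of Rogers \cite[Problem 109]{Pearl} with a tree-like continuum for which $C(X)$ admits a fixed-point-free map. For $2^X$, the closest positive result that we know is that of Nadler \cite{Nadler87}, which covers inverse limits of dendrites with quasi-monotone bonding maps.

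In this paper we settle three cases of Nadler's problem which, to our knowledge, have remained open. Our main result is that $2^X$ has the fixed point property for every hereditarily indecomposable continuum $X$ (Theorem \ref{main}). No restriction is placed on the dimension or on the shape of $X$. The theorem also covers the hyperspaces of sets with at most $n$ components, as well as finite products. The proof replaces $2^X$ by the semilattice which a finite tree of subcontinua generates under union. The passage to this semilattice need not be continuous, but it is continuous along every locally connected family of sets, and this is enough. Next, we show that for a spiral to a simple triod, which is tree-like, $2^X$ does not have the fixed point property (Theorem \ref{triod}). Finally, we show that the fixed point property of $C(X)$ does not imply that of $2^X$ (Theorem \ref{torus}), so the two properties are not equivalent. We do not decide the opposite implication (Question \ref{converse}).

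\section{Basic facts on hyperspaces}\label{basic}

We first collect the standard facts that will be used; they can be found in \cite{IN,Kelley,Nadler}. A \emph{map} is always continuous, whereas a \emph{function} need not be.

\subsection{Hyperspaces and unions}
We write $d$ for the metric of a space and $H$ for the Hausdorff metric. For $n\ge1$, let $C_n(X)\subset2^X$ consist of the sets with at most $n$ components, and let $F_n(X)$ consist of the sets with at most $n$ points. These spaces are compact, and $C_1(X)=C(X)$. The union of a nonempty compact family $\cA\subset 2^X$ belongs to $2^X$ and depends continuously on $\cA$. If $\cA$ is a subcontinuum of $C(X)$, then $\bigcup\cA$ is a continuum.

A \emph{Peano continuum} is a locally connected continuum. A compact absolute retract (briefly, \emph{AR}) is a Peano continuum with the fixed point property, and a finite product of compact ARs is an AR. We use two classical theorems:
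\begin{itemize}
\item if $P$ is a Peano continuum, then $2^P$ and $C(P)$ are ARs \cite{Woj};
\item if $P$ is a finite-dimensional compact AR, then so is $F_n(P)$ \cite{Ganea}.
\end{itemize}
The following observation is also well known.

\begin{lemma}\label{join}
Let $\cA\subset2^X$ be a continuum, and let $A,B\in\cA$. Then every $a\in A$ lies in a continuum $Q\subset\bigcup\cA$ which meets $B$. Every point of $Q$ is within $\diam\cA$ of both $A$ and $B$.
\end{lemma}

\begin{proof}
Let $Q$ be the component of $a$ in the compact set $\bigcup\cA$. If $Q$ missed $B$, some closed and open subset $W$ of $\bigcup\cA$ would contain $a$ and miss $B$. The members of $\cA$ meeting $W$ would then form a closed and open subfamily containing $A$ but not $B$. This is impossible. The last assertion follows from the definition of $H$.
\end{proof}

\subsection{Approximation along Peano continua}
A compact space which admits arbitrarily small retractions onto ARs has the fixed point property. We need a version of this classical principle in which the retractions may be discontinuous.

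\begin{definition}\label{def}
A compact metric space $Z$ is called Peano-approximable if, for every $\eps>0$, there are a compact AR $P$, a map $u:P\to Z$, and a function $R:Z\to P$ such that:
\begin{itemize}
\item $d(u(R(z)),z)\le\eps$ for all $z\in Z$;
\item $R\circ g$ is continuous for every map $g$ of a Peano continuum into $Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{approx}
A finite product of Peano-approximable spaces has the fixed point property.
\end{lemma}

\begin{proof}
Taking products of the data $P,u,R$, we see that the product $Z$ is itself Peano-approximable. Let $f:Z\to Z$ be a map, and choose $P,u,R$ for a given $\eps$. Since $P$ is a Peano continuum, $R\circ f\circ u:P\to P$ is continuous, and so it has a fixed point $p$. The point $z=u(p)$ satisfies $z=u(R(f(z)))$, whence $d(z,f(z))\le\eps$. As $\eps$ is arbitrary and $Z$ is compact, $f$ has a fixed point.
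\end{proof}

\subsection{Hereditarily indecomposable continua}\label{hi}
Let $X$ be a hereditarily indecomposable continuum with more than one point. Fix a \emph{Whitney map} $\mu:C(X)\to[0,1]$, that is, a map which vanishes on singletons, is strictly increasing under inclusion, and satisfies $\mu(X)=1$.

For $x\in X$ and $t\in[0,1]$, there is a subcontinuum $K(x,t)$ containing $x$ with $\mu(K(x,t))=t$. It is unique, since the subcontinua containing $x$ are nested. The function $K:X\times[0,1]\to C(X)$ has a closed graph, and hence is continuous. We put $K(x,t)=X$ for $t>1$, and write
$$x\sim_t y\quad\Longleftrightarrow\quad K(x,t)=K(y,t)\ .$$
If $x$ and $y$ lie in a continuum $Q$, then
\begin{equation}\label{nest}
K(x,t)\subset Q\quad\text{for}\ t\le\mu(Q),\qquad x\sim_t y\quad\text{for}\ t\ge\mu(Q)\ .
\end{equation}
In particular, $x\sim_t y$ implies $x\sim_{t'}y$ for all $t'\ge t$. Finally, we set
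$$\omega(\eta)=\sup\{H(K(x,t),K(y,t'))\ :\ d(x,y)\le\eta,\ |t-t'|\le\eta\}\ .$$
By uniform continuity, $\omega(\eta)\to0$ as $\eta\to0$.

\section{Hyperspaces of hereditarily indecomposable continua}\label{positive}

We keep the notation of Section \ref{hi} and begin with two lemmas. The first moves $X$ into a finite set while respecting finitely many of the relations $\sim_t$.

\begin{lemma}\label{finite}
For every integer $m\ge1$ and every $\eps>0$, there is a function $\rho:X\to X$ with finite range such that $d(\rho(x),x)<\eps$ for all $x$, and
\begin{equation}\label{respect}
x\sim_{j/m}y\quad\Longrightarrow\quad\rho(x)\sim_{j/m}\rho(y),\qquad j=0,\dots,m\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $X_j=\mu^{-1}(j/m)$. Each $X_j$ is a partition of $X$. For $j<m$, each $M\in X_j$ lies in a unique $M^+\in X_{j+1}$. We prove the following statement by descending induction on $j$.

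\smallskip
\noindent $(*)_j$\quad For every $\eps>0$, there is a function $r_j:X_j\to X_j$ with finite range such that $H(r_j(M),M)<\eps$ for all $M$. Moreover, if $M,M'\in X_j$ lie in a common member of $X_i$, where $i\ge j$, then so do $r_j(M)$ and $r_j(M')$.
\smallskip

The case $j=m$ is trivial, since $X_m=\{X\}$. Let $j<m$ and $\eps>0$. Choose $\eta>0$ with $\omega(\eta)<\eps/2$, and take $r_{j+1}$ from $(*)_{j+1}$ with $\eta$ in place of $\eps$. For each $L$ in the finite range of $r_{j+1}$, choose a finite $\eps/2$-dense subset $\cN_L$ of $\{M\in X_j:M\subset L\}$.

Given $M\in X_j$, put $L=r_{j+1}(M^+)$, and pick $x\in M$ and $y\in L$ with $d(x,y)<\eta$. The continuum $K(y,j/m)$ lies in $L$, and its distance from $M=K(x,j/m)$ is less than $\eps/2$. Thus we can choose $r_j(M)\in\cN_L$ with $H(r_j(M),M)<\eps$. The range of $r_j$ is finite, and
$$r_j(M)^+=r_{j+1}(M^+)\ .$$
This identity gives the last requirement of $(*)_j$ for $i>j$. For $i=j$ there is nothing to check.

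Since $X_0$ consists of the singletons, $(*)_0$ is the assertion of the lemma.
\end{proof}

The components of a closed set may change abruptly along a path in $2^X$. We therefore replace the component of a point by a continuum through that point which is only \emph{almost} contained in the set. Fix $\eps>0$, and let $\chi:[0,\infty)\to[0,1]$ be equal to $1$ on $[0,\eps]$, linear on $[\eps,2\eps]$, and equal to $0$ on $[2\eps,\infty)$. For $A\in2^X$ and $a\in A$, define
\begin{equation}\label{level}
\varphi_A(a,t)=\max_{x\in K(a,t)}d(x,A),\qquad
t_A(a)=\int_0^1\chi\big(\varphi_A(a,t)\big)\,dt\ .
\end{equation}

\begin{lemma}\label{thick}
Let $A,B\in2^X$, $a\in A$, and $b\in B$.
\begin{enumerate}
\item[(a)] Every point of $K(a,t_A(a))$ is within $2\eps$ of $A$.
\item[(b)] Suppose that $a$ and $b$ lie in a continuum $Q$, every point of which is within $\eps$ of both $A$ and $B$. Then
$$t_A(a)\ge\mu(Q),\qquad t_B(b)\ge\mu(Q),\qquad |t_A(a)-t_B(b)|\le H(A,B)/\eps\ .$$
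\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto\varphi_A(a,t)$ is continuous and nondecreasing, and it vanishes at $0$. Let $t^*$ be the largest $t\in[0,1]$ with $\varphi_A(a,t)\le2\eps$. The integrand in \eqref{level} vanishes for $t>t^*$. Hence $t_A(a)\le t^*$, which proves (a).

For (b), we use \eqref{nest}. If $t\le\mu(Q)$, then $K(a,t)$ and $K(b,t)$ lie in $Q$, and the integrands defining $t_A(a)$ and $t_B(b)$ are both equal to $1$. If $t\ge\mu(Q)$, then $K(a,t)=K(b,t)$, so that $|\varphi_A(a,t)-\varphi_B(b,t)|\le H(A,B)$. It remains to note that $\chi$ has Lipschitz constant $1/\eps$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a hereditarily indecomposable continuum. Then $2^X$ and $C_n(X)$, $n\ge1$, have the fixed point property. More generally, so does every finite product whose factors are compact ARs or hyperspaces of these kinds, possibly of different hereditarily indecomposable continua.
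\end{theorem}

\begin{proof}
A compact AR is trivially Peano-approximable. By Lemma \ref{approx}, it suffices to prove that $2^X$ and $C_n(X)$ are Peano-approximable. We may assume that $X$ has more than one point.

\medskip

{\it Step 1}. Fix $\eps>0$, and define $t_A(a)$ by \eqref{level}. Choose $m$ with $\omega(1/m)\le\eps$. By Lemma \ref{finite}, there is a function $\rho$ with finite range which satisfies \eqref{respect} and moves each point by less than $1/m$. Put
$$\cT=\{K(p,t)\ :\ p\in\rho(X),\ 0\le t\le1\}\subset C(X)\ .$$
This is a finite union of arcs ending at the point $X$ of $C(X)$. By \eqref{nest}, any two of them meet in a common final segment, possibly reduced to that point. Thus $\cT$ is a finite tree, and $2^{\cT}$ and $F_n(\cT)$ are compact ARs.

Let $u:2^{\cT}\to2^X$ be the union map. For $A\in2^X$ and $a\in A$, put
$$k_A(a)=K\Big(\rho(a),\ t_A(a)+\frac1m\Big)\in\cT\ ,$$
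and let $R(A)\in2^{\cT}$ be the closure of $\{k_A(a):a\in A\}$.

By the choice of $m$ and $\rho$, we have $H\big(k_A(a),K(a,t_A(a))\big)\le\eps$. Hence each $a\in A$ is within $\eps$ of $u(R(A))$. By Lemma \ref{thick}(a), each point of $u(R(A))$ is within $3\eps$ of $A$. Therefore
\begin{equation}\label{close}
H\big(u(R(A)),A\big)\le3\eps\quad\text{for all}\ A\in2^X\ .
\end{equation}

\medskip

{\it Step 2}. We claim that, under the hypotheses of Lemma \ref{thick}(b),
\begin{equation}\label{key}
H\big(k_A(a),k_B(b)\big)\le\omega\big(H(A,B)/\eps\big)\ .
\end{equation}
Let $j=\lceil m\mu(Q)\rceil$. Then $a\sim_{j/m}b$ by \eqref{nest}, and so $\rho(a)\sim_{j/m}\rho(b)$ by \eqref{respect}. Since
$$t_B(b)+\frac1m\ge\mu(Q)+\frac1m\ge\frac jm\ ,$$
we get $k_B(b)=K(\rho(a),t_B(b)+1/m)$. Now \eqref{key} follows from the last inequality of Lemma \ref{thick}(b).

\medskip

{\it Step 3}. Let $\cA\subset2^X$ be a continuum of diameter at most $\eta$, where $\eta\le\eps$, and let $A,B\in\cA$. By Lemma \ref{join}, for each $a\in A$ there is $b\in B$ satisfying the hypotheses of Lemma \ref{thick}(b). The same holds with $A$ and $B$ interchanged. So, by \eqref{key}, the distance between $R(A)$ and $R(B)$ in $2^{\cT}$ is at most $\omega(\eta/\eps)$.

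Now let $g$ map a Peano continuum into $2^X$. For each $\eta\in(0,\eps]$, every point of the domain has a compact connected neighborhood whose image under $g$ has diameter at most $\eta$. The oscillation of $R\circ g$ on this neighborhood is at most $\omega(\eta/\eps)$, which tends to $0$ with $\eta$. Hence $R\circ g$ is continuous. Together with \eqref{close}, this shows that $2^X$ is Peano-approximable.

\medskip

{\it Step 4}. If $a$ and $b$ lie in the same component $Q$ of $A$, then \eqref{key}, applied with $B=A$, gives $k_A(a)=k_A(b)$. Thus $R$ takes $C_n(X)$ into $F_n(\cT)$. Clearly, $u$ takes $F_n(\cT)$ into $C_n(X)$. The restrictions of $u$ and $R$ show that $C_n(X)$ is Peano-approximable.
\end{proof}

Theorem \ref{main} applies, for example, to Bing's hereditarily indecomposable continua of all dimensions \cite{BingHI}. It also applies to Minc's hereditarily indecomposable tree-like continuum \cite{Minc}, which itself admits a fixed-point-free map.

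\section{Spirals and fixed-point-free maps}\label{negative}

As in \cite{NR,Rogers}, our fixed-point-free maps come from the cone over a spiral. We first state a criterion for transferring them to another space, and then apply it to a tree-like continuum.

\subsection{The cone over a spiral}
Let
$$\Sigma=\big((\R/\Z)\times\{0\}\big)\ \cup\ \Big\{\Big(s\bmod1,\ \frac1{1+s}\Big)\ :\ s\ge0\Big\}\ .$$
For $z\in\Sigma$, denote by $\theta(z)\in\R/\Z$ its first coordinate and by $s(z)\in[0,\infty]$ its parameter, where $s(z)=\infty$ on the limit circle. Let $o$ be the point with parameter $0$.

For $c\in\R$, let $z+c$ be the point with parameter $\max\{s(z)+c,0\}$ if $s(z)<\infty$, and the point $(\theta(z)+c,0)$ otherwise. It depends continuously on $(z,c)$. We write the points of $\Cone(\Sigma)$ as $[z,t]$, $0\le t\le1$, with the vertex at $t=0$.

The next fact goes back to Knill \cite{Knill} (see also \cite{BingFPP}). We include a short proof.

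\begin{lemma}\label{cone}
There is a map $g:\Cone(\Sigma)\to\Cone(\Sigma)$ without fixed points.
\end{lemma}

\begin{proof}
Put $g[z,t]=[p(z,t),k(z,t)]$, where
$$p(z,t)=\begin{cases}o,&0\le t\le\frac14,\\ z-\frac12,&\frac14<t\le\frac12,\\ z+\big(2t-\frac32\big),&\frac12\le t\le1,\end{cases}$$
$$k(z,t)=\max\big\{\min\{|4t-1|,1\},\ 1-2s(z)\big\}\ .$$
At $t=\frac14$, either $s(z)\ge\frac12$ and $k=0$, or $s(z)\le\frac12$ and $z-\frac12=o$. At $t=0$ the value is $[o,1]$ for every $z$. Hence $g$ is well defined and continuous, and it moves the vertex.

Any other fixed point satisfies $p(z,t)=z$ and $k(z,t)=t$. If $t\le\frac12$, the first equation forces $z=o$, and then $k=1\ne t$. If $t\ge\frac12$, then $k=1$, so $t=1$ and $p(z,t)=z+\frac12\ne z$.
\end{proof}

\begin{proposition}\label{criterion}
Let $Z$ be a compact metric space, and let $\alpha:\Sigma\times[-1,1]\to Z$ be a map. Suppose that:
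\begin{enumerate}
\item[(i)] $\alpha$ is constant on $\Sigma\times\{-1\}$;
\item[(ii)] if $\alpha(z,t)=\alpha(z',t')$ and $t>0$, then $t=t'$;
\item[(iii)] on some open set $U\supset\alpha(\Sigma\times[0,1])$ there are maps $\Theta:U\to\R/\Z$ and $S:U\to(-\infty,\infty]$ such that
$$\Theta(\alpha(z,t))=\theta(z),\quad S(\alpha(z,t))=s(z)\qquad\text{for}\ 0\le t\le1\ ,$$
and $S(A)\not\equiv\Theta(A)+\frac12\pmod1$ whenever $A\in U$ and $S(A)<\infty$.
\end{enumerate}
Then $Z$ does not have the fixed point property.
\end{proposition}

\begin{proof}
We first define $\sigma:U\to\Sigma$. If $S(A)=\infty$, put $\sigma(A)=(\Theta(A),0)$. Otherwise, let $\tilde s$ be the real number congruent to $\Theta(A)$ which is nearest to $S(A)$, and let $\sigma(A)$ be the point with parameter $\max\{\tilde s,0\}$.

By (iii), $\tilde s$ is unique and depends continuously on $A$ on the open set $\{S<\infty\}$. Near a point with $S=\infty$, the parameter of $\sigma$ is large and $\theta\circ\sigma=\Theta$. So $\sigma$ is continuous on $U$. Moreover, $\sigma(\alpha(z,t))=z$ for $t\ge0$.

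Choose an open set $V$ with $\alpha(\Sigma\times[0,1])\subset V\subset\overline V\subset U$. By (ii), the formulas
$$\tau(\alpha(z,t))=\max\{t,0\},\qquad \tau=0\ \text{on}\ Z\setminus V$$
define a function on a closed subset of $Z$. It is continuous, since $\alpha$ is a quotient map onto its image. Extend it to a map $\tau:Z\to[0,1]$. Define $\beta:Z\to\Cone(\Sigma)$ to be $[\sigma,\tau]$ on $\overline V$ and the vertex on $Z\setminus V$. Then $\beta$ is continuous.

For $0<\eps<1$, let $\lambda:[0,1]\to[-1,1]$ be an increasing homeomorphism with $\lambda(t)=t$ for $t\ge\eps$. By (i), the formula $\alpha_\eps[z,t]=\alpha(z,\lambda(t))$ defines a map $\Cone(\Sigma)\to Z$. We have
$$\beta(\alpha_\eps[z,t])=[z,\max\{\lambda(t),0\}]\ ,$$
so $\beta\circ\alpha_\eps$ tends uniformly to the identity as $\eps\to0$.

Take $g$ from Lemma \ref{cone}. By compactness, $\beta\circ\alpha_\eps\circ g$ has no fixed point when $\eps$ is small. Then $\alpha_\eps\circ g\circ\beta:Z\to Z$ has no fixed point either, since $\beta$ would take it to a fixed point of the former map.
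\end{proof}

\subsection{A spiral to a triod}
A continuum is \emph{tree-like} if it admits maps onto finite trees with arbitrarily small fibers. Illanes used tree-like spirals for the corresponding questions on cones and on $C(X)$ \cite{IllanesCone,IllanesC}. For $2^X$ we can take advantage of disconnected sets: one component travels along the spiral, while another one records its angle.

Let $Y$ be a simple triod with legs of length $\frac16$. Let $w:\R\to Y$ be the $1$-periodic unit-speed path which starts at the branch point and runs out and back along the three legs in turn. The path distance between $w(s)$ and $w(s+\frac12)$ is always $\frac16$. In particular,
\begin{equation}\label{dodge}
w(s)\ne w\big(s+\tfrac12\big)\quad\text{for all}\ s\in\R\ .
\end{equation}
Put $e(s)=(w(s),1/(5+s))$ for $s\ge-4$, and
$$X=(Y\times\{0\})\ \cup\ e([-4,\infty))\ \subset\ Y\times[0,1]\ .$$
The ray $e([-4,\infty))$ is dense in $X$, so $X$ is a continuum.

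\begin{theorem}\label{triod}
The continuum $X$ is tree-like, and none of the hyperspaces $2^X$ and $C_n(X)$, $n\ge2$, has the fixed point property.
\end{theorem}

\begin{proof}
For an integer $N>0$, identify $e(s)$ with $(w(s),0)$ for all $s\ge N$. The quotient is $Y$ with an arc attached at the branch point, and the fibers have diameter at most $1/(5+N)$. Hence $X$ is tree-like.

We verify the hypotheses of Proposition \ref{criterion} for $Z=2^X$, with $\alpha$ taking values in $C_2(X)$. By restriction, they then hold for $Z=C_n(X)$, $n\ge2$, as well.

\medskip

{\it Step 1}. Define a map $q:\Sigma\to X$ by $q(z)=e(s(z))$ if $s(z)<\infty$, and by $q(z)=(w(\theta(z)),0)$ otherwise. For $\theta\in\R/\Z$ and $t\in[0,1]$, let
$$a(\theta,t)=-\frac72+\frac{1+t}4\cos2\pi\theta,\qquad b(\theta,t)=-\frac52+\frac{1+t}4\sin2\pi\theta\ .$$
Then $-4\le a<b\le-2$, and $M(\theta,t)=e([a(\theta,t),b(\theta,t)])$ defines an embedding of $(\R/\Z)\times[0,1]$ into $C(X)$. Put
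$$\alpha(z,t)=M(\theta(z),t)\cup\{q(z)\},\qquad 0\le t\le1\ .$$
For $-1<t\le0$, write $r=-t/(1+t)$, $a=a(\theta(z),0)$, $b=b(\theta(z),0)$, and put
$$\alpha(z,t)=e\big([\max\{a-r,-4\},\ b+r]\big)\ \cup\ \{q(z+c)\ :\ 0\le c\le-t\}\ .$$
Finally, put $\alpha(z,-1)=X$. Since the ray is dense, $\alpha$ is continuous, and (i) holds.

For $t\ge0$, the set $\alpha(z,t)$ consists of an isolated point and of the arc $M(\theta(z),t)$, which determines $t$. For $t<0$ it has no isolated point. This gives (ii).

\medskip

{\it Step 2}. The point $e(-1)$ separates $X$ into the open sets $W_-=e([-4,-1))$ and $W_+=X\setminus e([-4,-1])$. Let $U_0\subset2^X$ be the open set of those $A$ which miss $e(-1)$ and meet both $W_-$ and $W_+$. On $U_0$, the sets $A_\pm=A\cap W_\pm$ belong to $2^X$ and depend continuously on $A$.

The circle is an absolute neighborhood retract. So the map $M(\theta,t)\mapsto\theta$ extends to a map $\vartheta:\cN\to\R/\Z$ on an open subset $\cN$ of $2^X$. Let $\pi:X\to Y$ be the projection, and put
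$$U=\Big\{A\in U_0\ :\ A_-\in\cN,\quad w\big(\vartheta(A_-)+\tfrac12\big)\notin\pi(A_+)\Big\}\ .$$
This set is open, and it contains $\alpha(\Sigma\times[0,1])$ by \eqref{dodge}. On $U$, define
$$\Theta(A)=\vartheta(A_-),\qquad S(A)=\min\{s\ :\ e(s)\in A_+\}\ ,$$
with $\min\emptyset=\infty$. The function $S$ is continuous, because $1/(5+S(A))$ is the maximum of the last coordinate on $A_+$. If $S(A)<\infty$, then $w(S(A))\in\pi(A_+)$, and therefore $S(A)\not\equiv\Theta(A)+\frac12\pmod1$. The two equalities in (iii) hold by construction.
\end{proof}

\section{The two hyperspaces of a spiral to the torus}\label{separate}

Our last example is a ray which winds around a torus and, from time to time, turns in a direction that its recent past does not determine. Suitable infinite closed sets can be pushed continuously along such a ray. We will see that the turns prevent this for subcontinua.

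Let $T=\R^2/\Z^2$. We give $T\times[0,1]$ the maximum of the three coordinate metrics, and identify $T$ with $T\times\{0\}$. Fix the following data:
\begin{itemize}
\item an irrational number $\kappa\in(0,1)$;
\item a sequence $c_1,c_2,\dots$ in the set $\{\frac12,\frac13,\frac14,\dots\}$ which takes each of these values infinitely often;
\item positive integers $v_1<v_2<\cdots$ with $v_{j+1}\ge v_j+j+3$.
\end{itemize}
Choose a $1$-Lipschitz path $w:[0,\infty)\to T$, whose first coordinate at time $s$ is $s\bmod1$, such that for every $j$
\begin{equation}\label{turn}
w(v_j+s)=\begin{cases}(s,\kappa s),&-j\le s\le0,\\ (s,c_js),&0\le s\le1\ .\end{cases}
\end{equation}
This is possible, since the time intervals in \eqref{turn} are separated by gaps of length at least $1$. In this section we put
$$e(s)=\Big(w(s),\frac1{1+s}\Big),\qquad X=T\cup e([0,\infty))\ .$$
The map $e$ is $1$-Lipschitz. Since $\kappa$ is irrational, the closure of each tail $e([s,\infty))$ contains $T$. In particular, $X$ is a continuum.

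\begin{theorem}\label{torus}
The hyperspace $C(X)$ has the fixed point property, whereas $2^X$ does not.
\end{theorem}

\begin{proof}
\textbf{(1)} We first treat $2^X$. Write the points of $X$ as $x=(x_1,x_2,x_3)$. For $z\in\Sigma$, put $h(z)=1/(1+s(z))$ and
$$F(z)=\{x\in X\ :\ x_1=\theta(z),\ x_3\le h(z)\}\ .$$
This set consists of the circle $\{x\in T:x_1=\theta(z)\}$ and, if $s(z)<\infty$, of the points $e(s(z)+n)$, $n=0,1,\dots$. For finite parameters, $H(F(z),F(z'))\le|s(z)-s(z')|$. Also, $F(z)$ is always within Hausdorff distance $h(z)$ of its circle. Hence $F:\Sigma\to2^X$ is continuous.

Let $r:[-\frac12,1]\to[0,1]$ be a decreasing homeomorphism with $r(0)=\frac14$, and put
$$\alpha(z,t)=\bigcup_{0\le c\le r(t)}F(z+c),\qquad -\tfrac12\le t\le1\ .$$
Then $\alpha(z,-\frac12)=\{x\in X:x_3\le h(z)\}$. The set $\{x\in X:x_3\le h\}$ depends continuously on $h\in[0,1]$. As $t$ decreases from $-\frac12$ to $-1$, let $\alpha(z,t)$ be this set, with $h$ moving linearly from $h(z)$ to $1$. Thus condition (i) of Proposition \ref{criterion} holds.

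The projection of $\alpha(z,t)$ to the first coordinate is an arc of length $r(t)$ for $t>-\frac12$, and is the whole circle otherwise. This gives (ii).

Let $U\subset2^X$ be the open set of those $A$ whose first projection lies in an arc of length less than $\frac12$. Let $\Theta(A)$ be the initial point of the shortest such arc, and let $S(A)=\min\{s:e(s)\in A\}$, with $\min\emptyset=\infty$. Both functions are continuous on $U$. If $S(A)<\infty$, then $S(A)\bmod1$ lies in that arc, and so differs from $\Theta(A)+\frac12$. The equalities in (iii) are clear. Hence $2^X$ does not have the fixed point property.

\medskip

\textbf{(2)} We turn to $C(X)$. Each point $e(s)$, $s>0$, separates $e([0,s))$ from the rest of $X$. So a subcontinuum which meets both $T$ and the ray contains a tail of the ray, and hence contains $T$. It follows that the subcontinua not contained in $T$ are exactly
$$\langle u,v\rangle=e([u,v]),\quad 0\le u\le v<\infty,\qquad\text{and}\qquad\langle u,\infty\rangle=e([u,\infty))\cup T\ .$$
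They depend continuously on the point $(u,v)$ of
$$\Delta=\{(u,v)\ :\ 0\le u\le v\le\infty,\ u<\infty\}\ .$$
We call $u,v$ the \emph{ends} of $\langle u,v\rangle$, and assign the ends $\infty,\infty$ to each subcontinuum of $T$. The ends are continuous functions $C(X)\to[0,\infty]$, since they are given by the maximum and the minimum of $x_3$.

Suppose that a map $f:C(X)\to C(X)$ has no fixed point.

\medskip

{\it Step 1}. We show that $f(T)\not\subset T$. Let $O=\{K\in C(T):f(K)\not\subset T\}$, an open subset of $C(T)$. Let $K$ be a boundary point of $O$ in $C(T)$, so that $f(K)\subset T$.

Since $C(T)$ is a Peano continuum, $K$ has arbitrarily small compact connected neighborhoods $\cN$ in it. The union of the family $f(\cN)$ is a continuum which meets both $T$ and the ray, and so it contains $T$. Letting $\cN$ shrink to $K$, we obtain $f(K)=T$.

Consequently, the function $C(T)\to C(T)$ which takes the value $T$ on $O$ and agrees with $f$ elsewhere is continuous. It has a fixed point, as $C(T)$ is an AR. Since $f$ has none, this point lies in $O$ and is equal to $T$, as required.

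\medskip

{\it Step 2}. We fix two constants. For $\ell\ge0$, put
$$\Gamma(\ell)=\{(s,\kappa s)\ :\ -\ell\le s\le0\}\subset T\ .$$
By Step 1, the left end of $f(K)$ is bounded for $K$ in a neighborhood of $T$ in $C(X)$. Moreover, $\Gamma(\ell)\to T$ as $\ell\to\infty$. In view of \eqref{turn}, we can therefore fix $L>1$ such that, for all large $j$,
\begin{equation}\label{back}
\text{the left end of}\ f(\langle v_j-L,v\rangle)\ \text{is less than}\ v_j-L\quad\text{for all}\ v\in[v_j,\infty]\ .
\end{equation}
From now on we consider only such $j$, and we assume that $j\ge L$.

Next, fix $\delta\in(0,\frac12)$ so small that
\begin{equation}\label{delta}
H(f(K),K)>\delta\quad\text{for all}\ K\in C(X)\ ,
\end{equation}
and
\begin{equation}\label{square}
\Gamma(L)\cap\big((0,\delta]\times[0,\delta]\big)=\emptyset\ .
\end{equation}
The first condition can be met by compactness. For the second, note that the part of $\Gamma(L)$ with $s\le-\frac12$ is compact and misses the origin, while on the remaining part the first coordinate lies in $(-\frac12,0]$.

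\medskip

{\it Step 3}. For $(u,v)\in\Delta$, denote by $u',v'$ the ends of $f(\langle u,v\rangle)$. We claim that, for each $j$, there is a closed interval $I_j\subset[0,L]$ such that at the points $(u,v)=(v_j-\ell,v_j)$, $\ell\in I_j$, we have
\begin{equation}\label{ahead}
u'\ge v_j-L,\qquad \frac\delta2\le v'-v_j\le\delta\ ,
\end{equation}
with $v'-v_j$ equal to $\delta$ at the left endpoint of $I_j$ and to $\delta/2$ at the right one.

Let $\phi(s)=s/(1+s)$ and $\phi(\infty)=1$, and consider the map
$$D=(D_1,D_2)=\big(\phi(u')-\phi(u),\ \phi(v')-\phi(v)\big):\ \Delta\to\R^2\ .$$
It does not vanish, since $f$ has no fixed point. In the coordinates $\phi(u),\phi(v)$, the set $\Delta$ is a triangle with one vertex removed, and so is convex. Hence $D$ has a continuous argument $\gamma:\Delta\to\R$. At $(0,\infty)$ we have $D_1\ge0\ge D_2$, and we normalize $\gamma(0,\infty)\in[-\frac\pi2,0]$. Now we follow $\gamma$ along two paths.
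\begin{itemize}
\item On the side $u=0$ we have $D_1\ge0$, so $\gamma$ stays in $[-\frac\pi2,\frac\pi2]$. On the side $u=v$ we have $D_2\ge D_1$. Thus $\gamma(0,0)\in[\frac\pi4,\frac\pi2]$, and $\gamma$ stays in $[\frac\pi4,\frac{5\pi}4]$ on that side. In particular, $\gamma(v_j,v_j)\ge\frac\pi4$.
\smallskip
\item On the side $v=\infty$ we have $D_2\le0$, so $\gamma$ stays in $[-\pi,0]$. On the segment $u=v_j-L$, $v\ge v_j$, we have $D_1<0$ by \eqref{back}. Thus $\gamma$ stays in $(-\frac{3\pi}2,-\frac\pi2)$ on that segment. In particular, $\gamma(v_j-L,v_j)<0$.
\end{itemize}
So there is an interval $[a,b]\subset[0,L]$ on which the function $\ell\mapsto\gamma(v_j-\ell,v_j)$ takes values in $[0,\frac\pi4]$, with the value $\frac\pi4$ at $a$ and the value $0$ at $b$. On this interval $D_1>0$, whence $u'>u\ge v_j-L$. At $\ell=b$ we have $v'=v_j$.

At $\ell=a$ we have $D_1=D_2>0$. Suppose that $v'\le v_j+\delta$ there. Since $\phi$ is strictly increasing and concave, and $u\le v$, the equality $D_1=D_2$ implies $0<u'-u\le v'-v\le\delta$. As $e$ is $1$-Lipschitz, this contradicts \eqref{delta}. Hence $v'>v_j+\delta$ at $\ell=a$. By the continuity of $v'$, the interval $[a,b]$ contains the required $I_j$.

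\medskip

{\it Step 4}. Fix $c\in\{\frac12,\frac13,\dots\}$. Choose a sequence of indices $j\to\infty$ with $c_j=c$ along which $I_j$ converges to a nonempty closed interval $I(c)\subset[0,L]$.

Let $\ell\in I(c)$, and take $\ell_j\in I_j$ with $\ell_j\to\ell$. By \eqref{turn}, the arcs $\langle v_j-\ell_j,v_j\rangle$ converge to $\Gamma(\ell)$. Their images under $f$ therefore converge to $f(\Gamma(\ell))$. Passing to a subsequence, we deduce from \eqref{turn} and \eqref{ahead} that, for some $y\in[\delta/2,\delta]$,
\begin{equation}\label{tip}
(y,cy)\ \in\ f(\Gamma(\ell))\ \subset\ \Gamma(L)\cup\{(s,cs)\ :\ 0\le s\le y\}\ .
\end{equation}
Choosing the $\ell_j$ to be endpoints, we may take $y=\delta$ at the left endpoint of $I(c)$, and $y=\delta/2$ at the right one.

By \eqref{square} and \eqref{tip}, the part of $f(\Gamma(\ell))$ in the square $(0,\delta]\times[0,\delta]$ is nonempty and lies on the line of slope $c$ through the origin. Hence the intervals $I(c)$ are pairwise disjoint.

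Let $\delta_0$ be the distance between the compact sets $\Gamma(L)$ and $\{\delta\}\times[0,\delta]$. It is positive by \eqref{square}. The value of $f\circ\Gamma$ at the left endpoint of $I(c)$ contains the point $(\delta,c\delta)$. By \eqref{tip}, this point is at distance at least $\min\{\delta_0,\delta/2\}$ from the value at the right endpoint. This bound does not depend on $c$.

Thus $f\circ\Gamma:[0,L]\to C(X)$ oscillates by a fixed positive amount on each of infinitely many disjoint intervals. This contradicts its uniform continuity, and so $C(X)$ has the fixed point property.
\end{proof}

The construction above says nothing about the opposite implication.

\begin{question}\label{converse}
Let $X$ be a continuum such that $2^X$ has the fixed point property. Must $C(X)$ have it as well?
\end{question}

\begin{thebibliography}{99}

\bibitem{BingHI} R. H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

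\bibitem{BingFPP} R. H. Bing, \emph{The elusive fixed point property}, Amer. Math. Monthly \textbf{76} (1969), 119--132.

\bibitem{Ganea} T. Ganea, \emph{Symmetrische Potenzen topologischer R\"aume}, Math. Nachr. \textbf{11} (1954), 305--316.

\bibitem{IllanesCone} A. Illanes, \emph{A tree-like continuum whose cone admits a fixed-point-free map}, Houston J. Math. \textbf{33} (2007), 499--518.

\bibitem{IllanesC} A. Illanes, \emph{A tree-like continuum whose hyperspace of subcontinua admits a fixed-point-free map}, Topology Proc. \textbf{32} (2008), 55--74.

\bibitem{IN} A. Illanes and S. B. Nadler, Jr., \emph{Hyperspaces: Fundamentals and Recent Advances}, Marcel Dekker, New York, 1999.

\bibitem{Kelley} J. L. Kelley, \emph{Hyperspaces of a continuum}, Trans. Amer. Math. Soc. \textbf{52} (1942), 22--36.

\bibitem{Knill} R. J. Knill, \emph{Cones, products and fixed points}, Fund. Math. \textbf{60} (1967), 35--46.

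\bibitem{Minc} P. Minc, \emph{A hereditarily indecomposable tree-like continuum without the fixed point property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 643--654.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Hyperspaces of Sets: A Text with Research Questions}, Marcel Dekker, New York, 1978.

\bibitem{Nadler87} S. B. Nadler, Jr., \emph{Induced universal maps and some hyperspaces with the fixed point property}, Proc. Amer. Math. Soc. \textbf{100} (1987), 749--754.

\bibitem{NR} S. B. Nadler, Jr. and J. T. Rogers, Jr., \emph{A note on hyperspaces and the fixed point property}, Colloq. Math. \textbf{25} (1972), 255--257.

\bibitem{Pearl} E. Pearl (ed.), \emph{Problems from Topology Proceedings}, 2003, arXiv:math/0312456. The problem numbers refer to the continuum theory problems under the heading ``Hyperspaces''.

\bibitem{Rogers} J. T. Rogers, Jr., \emph{The cone $=$ hyperspace property}, Canad. J. Math. \textbf{24} (1972), 279--285.

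\bibitem{Segal} J. Segal, \emph{A fixed point theorem for the hyperspace of a snake-like continuum}, Fund. Math. \textbf{50} (1962), 237--248.

\bibitem{Woj} M. Wojdys{\l}awski, \emph{R\'etractes absolus et hyperespaces des continus}, Fund. Math. \textbf{32} (1939), 184--192.

\bibitem{Young} G. S. Young, \emph{Fixed-point theorems for arcwise connected continua}, Proc. Amer. Math. Soc. \textbf{11} (1960), 880--884.

\end{thebibliography}

\end{document}
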